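\documentclass[leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\xr}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\RZ}{RZ}
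\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\pr}{par}

\begin{document}

\title[On the parity of automorphisms]{On the parity of automorphisms of
varieties over finite fields of characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An automorphism of a variety over a finite field permutes the rational points.
For smooth projective varieties over a field with $2^m\geq 4$ elements we show
that the parity of this permutation is a birational invariant, and that the
permutation is even if the structure sheaf has the cohomology of a point. For
automorphisms, this extends results of Asgarli--Lai--Nakahara--Zimmermann and
Genevois--Lonjou--Urech from surfaces to all dimensions. The proof rests on a
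trace formula for the parity and does not use resolution of singularities.
\end{abstract}

\maketitle

\section*{Introduction}
Let $k$ be a finite field with $q$ elements and let $X$ be a smooth projective
variety over $k$. The cohomology of $\OO_X$ controls the number $\#X(k)$ modulo
the characteristic, by Katz \cite{Katz}, and its Witt vector version controls it
modulo $q$ (see \cite{BBE}). In particular, $\#X(k)$ modulo $q$ is a birational
invariant, and it equals $1$ if $X$ is \emph{$\OO$-acyclic}, i.e.\ if
$H^0(X,\OO_X)=k$ and $H^i(X,\OO_X)=0$ for $i>0$.

An automorphism $g$ of $X$ permutes the set $X(k)$. We denote by
$\pr(g)\in\F_2$ the parity of this permutation. The parity is also defined for a
\emph{birational permutation}, i.e.\ a birational self-map which is an
isomorphism between two open neighbourhoods of $X(k)$. Cantat \cite{Cantat}
showed that for odd $q$ all permutations of $\PP^n(k)$ arise in this way, and his
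work raised the question of what happens for $q=2^m\geq 4$. For these $q$, two
theorems are known for surfaces. Asgarli, Lai, Nakahara and Zimmermann proved
that the parity is invariant under birational conjugation
\cite[Theorem~1.5]{ALNZ}. Genevois, Lonjou and Urech proved that it vanishes on
rational surfaces \cite[\S3.3]{GLU}. Both proofs depend on the factorization of
birational maps into blow-ups of points, and so do not apply in higher
dimension.

We settle both questions for automorphisms in every dimension. From now on we
suppose that $q=2^m\geq 4$.

\begin{introthm}[cf.\ Corollary \ref{cor-equivalence} and Theorem
\ref{thm-character}]\label{intro-invariance}
Let $g$ and $g'$ be automorphisms of smooth projective varieties $X$ and $X'$
over $k$. Suppose that $f\circ g=g'\circ f$, where $f$ is
\begin{itemize}
\item[(a)] a birational map $X\dashrightarrow X'$, or
\item[(b)] a morphism $X\to X'$ such that $H^i(X',\OO_{X'})\to H^i(X,\OO_X)$ is
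bijective for all $i$.
\end{itemize}
Then $\pr(g)=\pr(g')$.
\end{introthm}

\begin{introthm}[cf.\ Corollary \ref{cor-equivalence}]\label{intro-even}
Every automorphism of a smooth projective $\OO$-acyclic variety $X$ over $k$
induces an even permutation of $X(k)$.
\end{introthm}

Theorem \ref{intro-even} applies to geometrically stably rational varieties, to
smooth Fano complete intersections, and also to varieties like classical
Enriques surfaces. Both theorems fail for $q=2$ (Example \ref{example}).

More precisely, we construct a homomorphism $\chi:\Bir(X)\to k$ which computes
the parity of the automorphisms of all smooth projective models of $X$, and
which vanishes if $X$ is $\OO$-acyclic. For birational permutations our result is
conditional. We call a birational permutation $f$ \emph{resolvable} if
$f=\pi'\circ\pi^{-1}$ for birational morphisms $\pi,\pi':\Gamma\to X$ from a
smooth projective variety which are isomorphisms over a neighbourhood of $X(k)$.

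\begin{introthm}[cf.\ Corollary \ref{cor-resolvable}]\label{intro-resolvable}
If $f$ is a resolvable birational permutation of a smooth projective variety $X$
then $\pr(f)=\chi(f)$. In particular, $f$ is even if $X$ is $\OO$-acyclic.
\end{introthm}

Resolution of singularities, in the form which does not change the smooth locus,
would imply that every birational permutation is resolvable. We do not remove
this hypothesis, so Cantat's question for arbitrary Cremona transformations in
arbitrary dimension is not answered here. Theorems \ref{intro-invariance} and
\ref{intro-even} are unconditional.

The parity counts inversions, so it can be read off from the double cover of the
space of unordered pairs of points. This point of view occurs in Berlekamp's
discriminant \cite{Berlekamp}; compare also the gyration numbers of Boyle and
Krieger \cite{BK}. One is led to a Woods Hole formula with coefficients in the
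non-reduced ring $k[\mathbb{Z}/2]$. As Deligne observed \cite{Deligne}, the part
of the cohomology on which the Frobenius is nilpotent cannot be neglected for
such coefficients. Moreover, the ideal $I$ of the diagonal of $X\times X$ is not
flat over $k[\mathbb{Z}/2]$. We overcome this by noting that the Frobenius maps
$I$ to $I^4$, and that each of the three inclusions
$I^4\subset I^3\subset I^2\subset I$ is zero on Tate cohomology. Whatever the
dimension, three such steps suffice to define a secondary trace of the
Frobenius. It is a $k$-torsor, and we identify it with the torsor of
orientations of the set $X(k)$ (Theorem \ref{thm-orientation}).

\section{A secondary trace}

\subsection{}
Let $k$ be a finite field with $q=2^m\geq4$ elements. A variety is an integral
separated scheme of finite type over $k$. We denote by $\Phi$ the $q$-th power
Frobenius of a scheme, or of a ringed space, over $k$. Derived categories are
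regarded as $k$-linear stable $\infty$-categories. Degrees are homological, and
points and paths of a complex are those of its underlying space.

Let $S=k[u]$ be the dg algebra with $u$ in degree $1$ and zero differential. It
is commutative because the characteristic is $2$. We set $R=S/u^3$.

\begin{definition}
A \emph{Kronecker complex} $M$ on a ringed space over $k$ consists of two
complexes of modules $M_1,M_0$ and two morphisms
$$
\eps:M_1\to M_0,\qquad \partial:M_1\to M_0[1].
$$
We define $|M|=\fib(\partial)$, $\hH(M)=\cofib(\eps)$, and
$$
\T(M)=\cofib(\eps+u\partial:M_1\otimes_kS\to M_0\otimes_kS),\qquad
\T_R(M)=\T(M)\otimes_SR.
$$
\end{definition}

There are cofibre sequences
\begin{equation}\label{eq-u}
\T(M)[1]\xr{u}\T(M)\to\hH(M),\qquad \T(M)[3]\xr{u^3}\T(M)\to\T_R(M).
\end{equation}

Let $\mc{F}$ be a sheaf of modules with a linear involution $\tau$, and set
$\eps=1+\tau$. We obtain a Kronecker complex $\kappa(\mc{F})$ by taking
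$M_0=\ker(\eps)$ and $M_1=\mc{F}/M_0$, with the map induced by $\eps$ and the
connecting morphism $\partial$. Then $|\kappa(\mc{F})|=\mc{F}$, and
$\hH(\kappa(\mc{F}))$ is the Tate cohomology sheaf
$\hH(\mc{F})=\ker(\eps)/{\rm im}(\eps)$. We write $\T(\mc{F})$ for
$\T(\kappa(\mc{F}))$.

\begin{lemma}\label{lemma-iso}
A morphism of Kronecker complexes with bounded cohomology is an isomorphism if
it induces isomorphisms on $|-|$ and on $\hH$.
\begin{proof}
For the cofibre $M$ of the morphism, both $\partial$ and $\eps$ are invertible.
Thus $M_0\cong M_1\cong M_0[1]$, and boundedness gives $M=0$.
\end{proof}
\end{lemma}

\begin{lemma}\label{lemma-three}
Let $\mc{F}^4\xr{f_3}\mc{F}^3\xr{f_2}\mc{F}^2\xr{f_1}\mc{F}^1$ be morphisms of
sheaves of modules with involution such that $\hH(f_j)=0$ for all $j$.
\begin{itemize}
\item[(i)] There is a canonical null-homotopy of $\T_R(f_1f_2f_3)$.
\item[(ii)] Let $h$ be a morphism of ringed spaces, and let
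$\mc{G}^\bullet\to h_*\mc{F}^\bullet$ be a morphism from a second chain of this
kind. Then the induced morphisms $\kappa(\mc{G}^j)\to Rh_*\kappa(\mc{F}^j)$ are
canonically compatible with the null-homotopies.
\end{itemize}
\begin{proof}
For (i): The space
$$
\Map_S(\T(\mc{F}^{j+1}),\hH(\mc{F}^j))=\Map(\hH(\mc{F}^{j+1}),\hH(\mc{F}^j))
$$
is discrete, being a mapping space between sheaves. By the first sequence in
\eqref{eq-u}, the space of factorizations
\begin{equation}\label{eq-lift}
\T(f_j)\simeq u\circ f_j',\qquad f_j':\T(\mc{F}^{j+1})\to\T(\mc{F}^j)[1],
\end{equation}
is therefore contractible. We get $\T(f_1f_2f_3)\simeq u^3f_1'f_2'f_3'$, and the
second sequence in \eqref{eq-u} provides the null-homotopy.

For (ii): The space $\Map(\hH(\mc{G}^{j+1}),Rh_*\hH(\mc{F}^j))$ is discrete as
well. Thus the factorizations \eqref{eq-lift} for $\mc{G}^\bullet$ and for
$\mc{F}^\bullet$ are compatible, up to a contractible space of choices.
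\end{proof}
\end{lemma}

\subsection{}
We now add a Frobenius.

\begin{definition}
A \emph{marked complex} is a Kronecker complex $M$ together with a morphism
$\varphi:M\to\Phi_*M$ (equivalently, $\Phi^*M\to M$) and a null-homotopy $\nu$ of
$\T_R(\varphi)$. It is called \emph{perfect} if $M_0$ and $M_1$ are perfect.
\end{definition}

Marked complexes have derived direct and inverse images. We denote by $M_y$ the
derived fibre at a rational point $y$.

Let $M$ be a perfect marked complex on $\Spec(k)$. Let $c:R\to k[2]$ be the
coefficient of $u^2$, and consider the point $c(\Tr(\T_R(\varphi)))$ of $k[2]$.
It is joined to $0$ by two paths. The first one is given by $\nu$. The second one
is given by the additivity of the trace,
$$
\Tr(\T_R(\varphi))\simeq\Tr(\varphi\mid M_0)-\Tr(\varphi\mid M_1),
$$
because $c$ vanishes on $k\subset R$.

\begin{definition}
The \emph{secondary trace} $s(M)$ is the set of homotopy classes of homotopies
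between these two paths. It is a torsor under $\pi_2(k[2])=k$.
\end{definition}

In other words, the two paths define a point of $k[1]$, and we identify the
Picard groupoid of points of $k[1]$ with that of $k$-torsors. We write $\sum$ for
the contracted product of torsors. If $(\varphi,\nu)=(0,0)$ then $s(M)$ is
canonically trivial.

Let $V$ be a free module of rank one over $k[\tau]/(\tau^2-1)=k[\eps]/\eps^2$,
and let $\varphi$ be an endomorphism of $V$. Since $\T(V)$ is acyclic, the space
of choices for $\nu$ is contractible. We denote the resulting torsor by
$s(V,\varphi)$.

\begin{lemma}\label{lemma-rankone}
The automorphism $\tau$ acts on $s(V,1)$ as translation by $1$, and it acts
trivially on $s(V,\tau)$.
\begin{proof}
Replacing $M_1$ by the cone of $M_0\to V$ gives a strictly functorial model of
$\T_R(V)$. It has a basis $z,x_1,w,x_0$ in degrees $2,1,1,0$, with $dz=w+ux_0$
and $dx_1=x_0$. The endomorphism $\eps$ of $V$ sends $x_1$ to $w$ and kills the
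other basis elements. Dividing by the acyclic subcomplex spanned by $z$ and $dz$
we obtain
$$
\T_R(V)=Rx_1\oplus Rx_0,\qquad dx_1=x_0,\quad \eps(x_1)=ux_0,\quad\eps(x_0)=0.
$$
All endomorphisms of $V$ act by triangular matrices with diagonal entries in $k$.
We may therefore compute with the matrix trace, which is strictly additive and
strictly invariant under conjugation.

Write $\varphi=1+\beta\eps$ with $\beta\in\{0,1\}$. Let $h$ be the contraction
$h(x_0)=x_1$, $h(x_1)=0$, and take $\nu=\varphi h$. Conjugation by $\tau=1+\eps$
turns $\nu$ into $\varphi h'$, where $h'=\tau h\tau$ is given by
$$
h'(x_0)=x_1+ux_0,\qquad h'(x_1)=ux_1+u^2x_0.
$$
Since $d(hh')=h+h'$, the homotopy between $\varphi h$ and $\varphi h'$ is
$\varphi hh'$. Thus $\tau$ acts as translation by $c(\Tr(\varphi hh'))$. We have
$hh'(x_0)=ux_1$ and $hh'(x_1)=u^2x_1$, whence
$\Tr(\varphi hh')=(\beta+1)u^2$.
\end{proof}
\end{lemma}

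\subsection{}\label{subsection-HH}
We use the formalism of traces in Hochschild homology, see \cite{BN,HSS}. Let
$\mc{C}$ be a small $k$-linear stable $\infty$-category with an endofunctor
$\Phi^*$. We denote by $\HH(\mc{C},\Phi)$ its Hochschild complex with coefficients
in the bimodule ${\rm Hom}(\Phi^*-,-)$. An object $P$ with a morphism
$\psi:\Phi^*P\to P$ defines a point $\ch(P)$ of $\HH(\mc{C},\Phi)$. For $A=k$ or
$A=R$, an exact linear functor $G:\mc{C}\to\Perf(A)$ with a natural
transformation $\varphi:G\to G\Phi^*$ defines a morphism
$$
\Tr_G:\HH(\mc{C},\Phi)\to A,\qquad \ch(P)\mapsto\Tr(G(\psi)\circ\varphi_P).
$$
It is natural in all data, linear in $\varphi$, and additive in cofibre sequences
of pairs $(G,\varphi)$.

\begin{lemma}\label{lemma-HH}
Let $Y$ be a smooth quasi-projective $k$-scheme, let $Z\subset Y$ be closed, and
let $\Perf_Z(Y)$ be the category of perfect complexes with support in $Z$. The
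restrictions to the rational points induce an isomorphism
$$
\HH(\Perf_Z(Y),\Phi)\xr{\cong}k^{Z(k)}.
$$
For $y\in Z(k)$, it sends $\ch(k(y))$ to the characteristic function of $y$.
\begin{proof}
The Frobenius acts as zero on
${\rm Tor}_i(k(y),k(y))=\bigwedge^i(\mathfrak{m}_y/\mathfrak{m}_y^2)$ for $i>0$.
This proves the last assertion and the surjectivity on $\pi_0$. If $Z=Y$ then the
left hand side is the complex of functions on the derived intersection of the
diagonal with the graph of $\Phi$ \cite{BN}. The intersection is transversal and
equal to $Y(k)$, so we conclude by counting dimensions. The general case follows
from the localization sequence for $Y\setminus Z\subset Y$ \cite[\S3]{HSS}.
\end{proof}
\end{lemma}

Let $M$ be a perfect marked complex on a smooth projective $k$-scheme $Y$. We
apply the above to the functors $P\mapsto R\Gamma(Y,C\otimes P)$ for
$C=M_0,M_1,\T_R(M)$. As in the definition of $s$, additivity and $\nu$ give two
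null-homotopies of a morphism $\HH(\Perf(Y),\Phi)\to k[2]$. Their difference is a
morphism
$$
\lambda_M:\HH(\Perf(Y),\Phi)\to k[1],\qquad
\lambda_M(\ch(P))=s(R\Gamma(Y,M\otimes P)).
$$

\begin{proposition}\label{prop-trace}
Let $M$ be a perfect marked complex on a smooth projective $k$-scheme $Y$.
\begin{itemize}
\item[(i)] There is an isomorphism of torsors
$$
\theta_M:s(R\Gamma(Y,M))\xr{\cong}\sum_{y\in Y(k)}s(M_y)
$$
which is natural for isomorphisms of pairs $(Y,M)$.
\item[(ii)] Let $h:Y\to Y'$ be a morphism to a smooth projective $k$-scheme. Then
$\theta_M$ is the composition of $\theta_{Rh_*M}$ with the sum over $z\in Y'(k)$
of isomorphisms
$$
\theta_{M,z}:s((Rh_*M)_z)\xr{\cong}\sum_{y\in Z(k)}s(M_y),\qquad Z=h^{-1}(z).
$$
The isomorphism $\theta_{M,z}$ is the image under $\lambda_M$ of a path in
$\HH(\Perf_Z(Y),\Phi)$. It depends only on the restriction of $M$ and $h$ to a
neighbourhood of $Z$.
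\end{itemize}
\begin{proof}
By Lemma \ref{lemma-HH}, the space of paths from $\ch(\OO_Y)$ to
$\sum_y\ch(k(y))$ is contractible. Applying $\lambda_M$ gives $\theta_M$. In the
same way, there is an essentially unique path from $\ch(Lh^*k(z))$ to
$\sum_{y\in Z(k)}\ch(k(y))$ in $\HH(\Perf_Z(Y),\Phi)$, and it gives
$\theta_{M,z}$. The projection formula shows that
$\lambda_{Rh_*M}=\lambda_M\circ Lh^*$, so (ii) follows from the uniqueness of
paths.
\end{proof}
\end{proposition}

\section{The trace formula for the parity}

\subsection{}
For a $k$-algebra $A$ we denote by $I$ the kernel of the multiplication
$A\otimes_kA\to A$, by $\tau$ the exchange of the two factors, and by
$A^2\subset A$ the subring of squares. The involution $\tau$ acts trivially on
$I^j/I^{j+1}$. Thus $\eps$ induces a derivation $\delta$ of
$\bigoplus_jI^j/I^{j+1}$ which raises $j$ by one, and which satisfies
$\delta(a)=da$ and $\delta(da)=0$ for $a\in A$.

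We need two facts on a valuation ring $A$ over a perfect field of positive
characteristic. The module $\Omega^1_A$ is torsion free, hence flat
\cite[Corollary~6.5.21]{GR}. By a theorem of Gabber \cite[Appendix]{KST}, the
inverse Cartier operator $\Omega^i_A\to H^i(\Omega^\bullet_A)$ is bijective for
all $i$. Of course, both facts hold for smooth algebras.

\begin{lemma}\label{lemma-diagonal}
Let $A$ be a smooth $k$-algebra, or a valuation ring over $k$ of a finitely
generated extension of $k$.
\begin{itemize}
\item[(i)] The map $b\mapsto b\otimes1+1\otimes b$ induces an isomorphism
$A/A^2\to\hH(I)$.
\item[(ii)] We have $I^j/I^{j+1}=\Sym^j\Omega^1_A$, and the sequence
$$
0\to A^2\to A\xr{\delta}\Omega^1_A\xr{\delta}\Sym^2\Omega^1_A\xr{\delta}\cdots
$$
is exact.
\item[(iii)] The map $\hH(I^{j+1})\to\hH(I^j)$ is zero for all $j\geq0$.
\end{itemize}
\begin{proof}
For (i): The map $a\mapsto a\otimes a$ is a bijection $A\to\hH(A\otimes_kA)$. Its
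composition with $\hH(A\otimes_kA)\to\hH(A)=A$ is the injective map
$a\mapsto a^2$. The long exact sequence gives (i), and also (iii) for $j=0$.

For (ii): The first assertion is standard for smooth algebras. For a valuation
ring, the surjection $\Sym^j\Omega^1_A\to I^j/I^{j+1}$ is generically bijective
and its source is torsion free, so it is bijective.

Filter $\Sym\Omega^1_A$ by the powers of the ideal generated by the squares of
$1$-forms. This filtration is stable under $\delta$ and finite in each degree.
Set $\Omega'=\Omega^1_{A^2}$, a flat $A^2$-module. The associated graded complex is
$$
(\Omega^\bullet_A\otimes_{A^2}\Sym_{A^2}\Omega',\;d\otimes1).
$$
Indeed, the description of the graded algebra is clear for free modules, and it
passes to flat modules by filtered colimits. By the Cartier isomorphism, the
cohomology of this complex is $\bigwedge\Omega'\otimes_{A^2}\Sym\Omega'$. The next
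differential of the spectral sequence is a derivation which vanishes on
$\Sym\Omega'$, and $\delta(a\,da)=(da)^2$ shows that it is the Koszul
differential. The Koszul complex of a flat module has cohomology $A^2$ in degree
zero and no other cohomology.

For (iii): Let $x\in I^{j+1}$ with $\eps(x)=0$. By the case $j=0$ we have
$x=\eps(y)$ for some $y\in A\otimes_kA$. Suppose that $y\in I^i$ with $i<j$. Then
the class of $y$ in $I^i/I^{i+1}$ is killed by $\delta$. By (ii) it is the class
of an element $b\otimes b$ if $i=0$, and of an element $\eps(z)$ if $i>0$.
Subtracting this element does not change $\eps(y)$ and moves $y$ into $I^{i+1}$.
After finitely many steps $y$ lies in $I^j$.
\end{proof}
\end{lemma}

\subsection{}\label{subsection-MX}
Let $X$ be a smooth projective variety over $k$ and let
$X^{(2)}=(X\times X)/\tau$. We denote by $\mc{I}^j$ the direct image on $X^{(2)}$
of the $j$-th power of the ideal of the diagonal. The sheaves $\hH(\mc{I}^j)$
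vanish outside the diagonal, where $\tau$ acts freely. The Frobenius of
$\mc{I}^1$ factors as
\begin{equation}\label{eq-chain}
\mc{I}^1\to\Phi_*\mc{I}^3\to\Phi_*\mc{I}^2\to\Phi_*\mc{I}^1.
\end{equation}
Since $q\geq4$, the first map factors through $\Phi_*\mc{I}^4$. By Lemma
\ref{lemma-diagonal}(iii), all three maps are zero on $\hH$. Thus Lemma
\ref{lemma-three} makes $\kappa(\mc{I}^1)$ a marked complex $M_X$.

\begin{definition}
We set $s(X)=s(R\Gamma(X^{(2)},M_X))$.
\end{definition}

\begin{proposition}\label{prop-equivalence}
Let $f:X\to X'$ be a morphism of smooth projective varieties such that
$H^i(X',\OO_{X'})\to H^i(X,\OO_X)$ is bijective for all $i$. Then $f$ induces an
isomorphism $f^*:s(X')\to s(X)$, and this is compatible with composition.
\begin{proof}
By Lemma \ref{lemma-three}(ii), the marked complex $M=R\Gamma(X^{(2)},M_X)$ is a
contravariant functor of $X$. The K\"unneth formula and Lemma
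\ref{lemma-diagonal}(i) give
\begin{equation}\label{eq-pieces}
\begin{split}
|M|&=\fib\bigl(R\Gamma(X,\OO_X)\otimes_kR\Gamma(X,\OO_X)\to
R\Gamma(X,\OO_X)\bigr),\\
\hH(M)&=R\Gamma(X,\OO_X/\OO_X^2).
\end{split}
\end{equation}
As a sheaf of abelian groups, $\OO_X^2$ is naturally isomorphic to $\OO_X$. Hence
$f$ induces isomorphisms on both complexes, and we apply Lemma \ref{lemma-iso}.
\end{proof}
\end{proposition}

\subsection{}
Let $\tilde{Y}$ be the blow-up of $X\times X$ along the diagonal, with
exceptional divisor $E$. Let $\pi:\tilde{Y}\to Y=\tilde{Y}/\tau$ be the quotient,
and let $\rho:Y\to X^{(2)}$ be the natural map. Choose \'etale coordinates $x_i$
on $X$, and denote by $x_i'$ their copies on the second factor. Near a point of
$E$ we get, after renumbering, \'etale coordinates $x_1,x_1',c_i,d_i$ ($i\geq2$)
on $\tilde{Y}$, where
$$
x_i=c_i+d_ix_1,\qquad x_i'=c_i+d_ix_1'.
$$
The involution exchanges $x_1,x_1'$ and fixes $c_i,d_i$. Thus $Y$ is smooth, with
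coordinates $a=x_1+x_1'$, $x_1x_1'$, $c_i$, $d_i$. The equation $a=0$ defines a
divisor $D\subset Y$ with $\pi^*D=E$. The sheaf $\pi_*\OO_{\tilde{Y}}$ has the local
basis $1,x_1$, and $\eps(x_1)=a$.

We set $\mc{E}^j=\pi_*\OO_{\tilde{Y}}(-jE)=\pi_*\OO_{\tilde{Y}}\otimes\OO_Y(-jD)$.
The components of $\kappa(\mc{E}^j)$ are line bundles, and
$\hH(\mc{E}^j)=\OO_D(-jD)$. The inclusions $i_j:\mc{E}^{j+1}\to\mc{E}^j$ are zero
on $\hH$. As in \eqref{eq-chain}, this makes $\kappa(\mc{E}^1)$ a perfect marked
complex $N_X$ on $Y$.

\begin{lemma}\label{lemma-blowup}
The natural morphism of marked complexes $M_X\to R\rho_*N_X$ is an isomorphism.
\begin{proof}
The morphism is induced by $\mc{I}^j\to\rho_*\mc{E}^j$. It is an isomorphism on
$|-|$, because the centre of the blow-up is smooth. In local coordinates we see
that $\eps$ induces an exact sequence
$$
0\to\OO_D(-D)\to\pi_*\OO_E(-E)\to\pi_*\OO_E(-2E)\to\cdots.
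$$
Since $E$ is a projective bundle over $X$, it follows that $R\rho_*\OO_D(-D)$ is
the complex $\Omega^1_X\xr{\delta}\Sym^2\Omega^1_X\xr{\delta}\cdots$. The map
from $\hH(\mc{I}^1)=\OO_X/\OO_X^2$ to this complex is $b\mapsto db$, which is a
quasi-isomorphism by Lemma \ref{lemma-diagonal}(ii). Now use Lemma
\ref{lemma-iso}.
\end{proof}
\end{lemma}

\begin{lemma}\label{lemma-localD}
For $y\in D(k)$ the torsor $s((N_X)_y)$ has a canonical point. It depends only on
a neighbourhood of $y$.
\begin{proof}
We replace $Y$ by a small affine neighbourhood of $y$. The Frobenius of $N_X$ is
$\varphi=i_1i_2\varphi'$ with $\varphi':\Phi^*\mc{E}^1\to\mc{E}^3$. The image of
$\varphi'$ lies in $\mc{E}^4=a\mc{E}^3$, so that $\varphi'$ is zero on the fibre
at $y$.

Let $i_1',i_2'$ be the factorizations \eqref{eq-lift} of $i_1,i_2$. They are
points of mapping complexes $C_1,C_2$. In terms of the basis $1,x_1$, the complex
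$\T(\mc{E}^j)$ is the Koszul complex of $a$ over $\OO_Y\otimes_kS$, and $\T(i_j)$
is the multiplication by $a$, which is null-homotopic. By the uniqueness of the
factorization, $i_j'$ lies in the connected component of $0$. Therefore
$i_1'i_2'$ is the image of a well-defined point of
$\tau_{\geq1}C_1\otimes_k\tau_{\geq1}C_2$. This complex has $\pi_0=\pi_1=0$, so the
space $Q$ of paths from that point to $0$ is non-empty and connected.

A point of $Q$ gives a null-homotopy of $i_1'i_2'$, hence a null-homotopy $\nu'$
of $\T_R(i_1i_2)$. Its product with the null-homotopy of $u^3$ over $R$ is a
homotopy between $\nu$ and $\nu'\circ\T_R(\varphi')$. Thus $(\varphi,\nu)$ is
homotopic to the composition of $(i_1i_2,\nu')$ with $\varphi'$. On the fibre at
$y$ this composition is $(0,0)$, and we obtain a point of $s((N_X)_y)$. We have
constructed a map from the connected space $Q$ to the set $s((N_X)_y)$, and such
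a map is constant.
\end{proof}
\end{lemma}

\subsection{}\label{subsection-orientation}
For a finite set $\Sigma$ we denote by $\ori(\Sigma)$ the following $k$-torsor.
Its elements are the pairs $(o,t)$, where $o$ is a total order on $\Sigma$ and
$t\in k$, modulo the relation $(o,t)\sim(o',t+r)$, where $r$ is the number of
two-element subsets on which $o$ and $o'$ differ. A permutation of $\Sigma$ acts
on $\ori(\Sigma)$ as translation by its parity.

Let $k'$ be the quadratic extension of $k$, with its involution $\tau$. We fix,
once and for all, points $e\in s(k\times k,1)$ and $e'\in s(k',\tau)$.

\begin{thm}\label{thm-orientation}
Let $k$ be a finite field with $2^m\geq4$ elements. For every smooth projective
variety $X$ over $k$ there is an isomorphism of $k$-torsors
$$
\theta_X:s(X)\xr{\cong}\ori(X(k))
$$
which is natural for isomorphisms of varieties.
\begin{proof}
For $y\in(Y\setminus D)(k)$ let $V_y$ be the algebra of functions on
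$\pi^{-1}(y)$. Lemma \ref{lemma-blowup}, Proposition \ref{prop-trace}(i) and
Lemma \ref{lemma-localD} give a natural isomorphism
$$
s(X)\cong\sum_{y\in(Y\setminus D)(k)}s(V_y,\Phi).
$$
The point $y$ is either a closed point of $X$ of degree two, or a two-element
subset of $X(k)$.

In the first case $\Phi=\tau$ on $V_y$, and there are two isomorphisms of
algebras $V_y\cong k'$. By Lemma \ref{lemma-rankone} both carry $e'$ to the same
point of $s(V_y,\Phi)$.

In the second case $\Phi=1$ on $V_y$. An order on the subset gives an isomorphism
$V_y\cong k\times k$, and thus, by means of $e$, a point of $s(V_y,\Phi)$. By
Lemma \ref{lemma-rankone}, reversing the order translates this point by $1$.

Hence a total order on $X(k)$ determines a point of $s(X)$, and the points
attached to two orders differ by the number of two-element subsets on which the
orders differ.
\end{proof}
\end{thm}

\begin{corollary}\label{cor-equivalence}
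Let $f:X\to X'$ be as in Proposition \ref{prop-equivalence}, and let $g,g'$ be
automorphisms of $X,X'$ with $f\circ g=g'\circ f$. Then $\pr(g)=\pr(g')$. In
particular, $\pr(g)=0$ for all $g$ if $X$ is $\OO$-acyclic.
\begin{proof}
By Theorem \ref{thm-orientation}, $g$ and $g'$ act on $s(X)$ and $s(X')$ as
translations by their parities. The isomorphism $f^*$ intertwines these actions.
For the last assertion take $X'=\Spec(k)$.
\end{proof}
\end{corollary}

\section{Birational invariance}

\subsection{}
For a subring $A$ of a field $K$, we denote by $\RZ(K/A)$ the Riemann--Zariski
space of the valuation rings of $K$ which contain $A$. The stalks of its
structure sheaf $\OO$ are these valuation rings. For a projective variety $X$ we
set $\RZ(X)=\RZ(k(X)/k)$; this is the limit of the projective models of $k(X)$.
We will use that cohomology commutes with cofiltered limits of spectral spaces,
and that higher direct images of quasi-coherent sheaves under proper morphisms
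vanish above the fibre dimension.

The birational invariance of $H^*(X,\OO_X)$ for smooth projective varieties is
due to Chatzistamatiou and R\"ulling \cite{CR}. We need it in the following form,
for which we include a proof. The reduction to the line follows the pattern of
van der Put's computation for polydiscs \cite{vdP}; see also \cite{MRS} for
related results over non-archimedean fields.

\begin{proposition}\label{prop-RZ}
Let $X$ be a smooth projective variety over $k$ and let $r:\RZ(X)\to X$ be the
natural map. Then $Rr_*\OO=\OO_X$.
\begin{proof}
Let $V$ be a valuation ring with fraction field $K$.

\emph{Step 1: $H^1(\RZ(K(t)/V),\OO)=0$.} The space is the limit of the flat
projective models of $\PP^1_K$ over $V$. Suppose first that $K$ is separably
closed. Temkin's theorem \cite[Theorem~1.5]{Temkin} asserts that a flat finitely
presented curve with smooth generic fibre over an integral affine scheme has a
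semistable modification after a generically \'etale alteration of the base. Such
an alteration of $\Spec(V)$ has a section. Thus every model is dominated by a
semistable one. The latter has connected reduced fibres of arithmetic genus zero,
and so its $H^1(\OO)$ vanishes.

In general, let $K^s$ be a separable closure with Galois group $G$, and let $V^s$
be the integral closure of $V$ in $K^s$. Let $\mc{A}$ be the direct image of the
structure sheaf of $\RZ(K^s(t)/V)$. Then $\mc{A}^G=\OO$ and $H^0(\mc{A})=V^s$.
Localizing at the maximal ideals of $V^s$ and using the first case, we see that
$H^1(\mc{A})=0$. It remains to show that $V^s\to H^0(\mc{A}/\OO)$ is surjective.
A section of $\mc{A}/\OO$ is given by local sections $f_i$ of $\mc{A}$ whose
differences lie in $K(t)$. For $\sigma\in G$ the element $\sigma f_i-f_i$ is
independent of $i$, and therefore lies in $V^s$. One of the $f_i$, say $f$, is
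defined at the valuation ring $\{h\in K[t]_{(t)};\,h(0)\in V\}$. Then $f$ is
regular at $t=0$, we have $f(0)\in V^s$, and $\sigma f-f=\sigma f(0)-f(0)$. Hence
all $f_i-f(0)$ are $G$-invariant, as required.

\emph{Step 2: $R\Gamma(\RZ(K(t)/V[t]),\OO)=V[t]$.} Let
$r':\RZ(K(t)/V)\to\PP^1_V$ be the natural map. We have $r'_*\OO=\OO$ by
normality, and $R^ir'_*\OO=0$ for $i\geq2$. By Step 1 and the Leray spectral
sequence, $R^1r'_*\OO$ has no non-zero global section. It is the colimit of the
sheaves $R^1b_*\OO$, where $b$ runs over the models which dominate $\PP^1_V$. The
support of $R^1b_*\OO$ lies in the closed set of points over which $b$ has a fibre
of positive dimension. This set meets the closed fibre of $\PP^1_V$ in finitely
many points, so it is contained in the affine complement of a hypersurface. Thus
$R^1b_*\OO$ is generated by global sections. The same holds for $R^1r'_*\OO$,
which therefore vanishes.

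\emph{Step 3.} Set $P_n=k[t_1,\dots,t_n]$ and $Z_n=\RZ({\rm Frac}(P_n)/P_n)$.
Computing stalks by Step 2, we find that the derived direct image of $\OO$ under
$Z_n\to Z_{n-1}$ is $\OO[t_n]$. By induction, $R\Gamma(Z_n,\OO)=P_n$.

Now let $B$ be a domain which is \'etale over $P_n$. For $V\in Z_n$ the ring
$B\otimes_{P_n}V$ is a domain which is \'etale over $V$. Its local rings are
valuation rings, so its spectrum coincides with its Riemann--Zariski space. Hence
the derived direct image of $\OO$ under $\RZ({\rm Frac}(B)/B)\to Z_n$ is
$B\otimes_{P_n}\OO$. By flatness we get $R\Gamma(\RZ({\rm Frac}(B)/B),\OO)=B$.
The spectra of such rings $B$ form a basis of the topology of $X$.
\end{proof}
\end{proposition}

\subsection{}
We can now carry out the construction of \ref{subsection-MX} for the function
field itself.

\begin{thm}\label{thm-character}
Let $k$ be a finite field with $2^m\geq4$ elements and let $X$ be a smooth
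projective variety over $k$. There is a $k$-torsor $s(k(X))$ on which $\Bir(X)$
acts through a homomorphism $\chi:\Bir(X)\to k$, with the following properties.
\begin{itemize}
\item[(i)] For every smooth projective model $X'$ of $k(X)$ there is a natural
isomorphism $s(X')\to s(k(X))$.
\item[(ii)] If $g\in\Bir(X)$ induces an automorphism $g'$ of a smooth projective
model $X'$ then $\pr(g')=\chi(g)$. In particular, $\pr(g')$ does not depend on
the model.
\item[(iii)] If $X$ is $\OO$-acyclic then $\chi=0$.
\end{itemize}
\begin{proof}
Let $\mathfrak{S}$ be the limit of the locally ringed spaces $\Gamma^{(2)}$, where
$\Gamma$ runs over all projective models of $k(X)$, smooth or not. Let $\mc{I}^j$
be the colimit of the inverse images of the corresponding sheaves on the
$\Gamma^{(2)}$. The sheaves $\hH(\mc{I}^j)$ are supported on the limit of the
diagonals, which is homeomorphic to $\RZ(X)$. The stalk at a valuation ring $A$
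is a localization of the group $\hH(I^j)$ of Lemma \ref{lemma-diagonal}. By that
lemma, $\hH(\mc{I}^1)=\OO/\OO^2$, and the three maps in \eqref{eq-chain} are zero
on $\hH$. Thus $\kappa(\mc{I}^1)$ is a marked complex on $\mathfrak{S}$.

Let $M$ be its complex of global sections. It has bounded cohomology, because all
$\Gamma^{(2)}$ have the same dimension, and $\Bir(X)$ acts on it. Passing to the
colimit over $\Gamma$, we see that the formulas \eqref{eq-pieces} hold for $M$,
with $\RZ(X)$ in place of $X$. By Proposition \ref{prop-RZ} and Lemma
\ref{lemma-iso}, the morphism of marked complexes
$$
R\Gamma(X'^{(2)},M_{X'})\to M
$$
is an isomorphism for every smooth projective model $X'$. In particular $M$ is
perfect, and we define $s(k(X))=s(M)$. An automorphism of a $k$-torsor is a
translation, which defines $\chi$. We have proved (i), and (ii) follows from
Theorem \ref{thm-orientation}. If $X$ is $\OO$-acyclic then $M=0$ by
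\eqref{eq-pieces} and Lemma \ref{lemma-iso}, which gives (iii).
\end{proof}
\end{thm}

\subsection{}
In order to treat birational permutations we have to compare the isomorphisms
$\theta_X$ for different models.

\begin{proposition}\label{prop-local}
Let $f:X\to X'$ be a birational morphism of smooth projective varieties which is
an isomorphism over a neighbourhood of $X'(k)$. Then
$\theta_X\circ f^*\circ\theta_{X'}^{-1}$ is induced by the bijection between
$X'(k)$ and $X(k)$.
\begin{proof}
Choose a closed immersion of $X'^{(2)}$ into a projective space $P$, and let $M$
be the direct image of $M_{X'}$. Let $h:Y\to P$ and $h':Y'\to P$ be the induced
maps, where $Y'$ is attached to $X'$ as $Y$ is to $X$. We have
$Rf_*\OO_X=\OO_{X'}$, by \cite{CR} or by Proposition \ref{prop-RZ}. The proof of
Proposition \ref{prop-equivalence}, applied to direct images on $P$, and Lemma
\ref{lemma-blowup} give isomorphisms
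$$
Rh_*N_X\xleftarrow{\;\cong\;}M\xr{\;\cong\;}Rh'_*N_{X'}.
$$
By Proposition \ref{prop-trace}(ii) it suffices to show, for each $z\in P(k)$,
that $\theta_{N_X,z}\circ\theta_{N_{X'},z}^{-1}$ respects the points chosen in
Lemma \ref{lemma-localD} and in the proof of Theorem \ref{thm-orientation}. If
$z\notin X'^{(2)}$, or if $z$ is the sum of two rational points of $X'$ (possibly
equal), then $(Y,N_X)$ and $(Y',N_{X'})$ coincide over a neighbourhood of $z$, and
there is nothing to prove.

Suppose that $z$ is a closed point of $X'$ of degree two. Over the henselization
of $X'^{(2)}$ at $z$, the double cover $X'\times X'\to X'^{(2)}$ is the constant
cover given by $k'$. The covers $\tilde{Y}\to Y$ and $\tilde{Y}'\to Y'$ are its
pullbacks. Hence, on complexes supported over $z$, each of the functors
$R\Gamma(M\otimes-)$, $R\Gamma(N_X\otimes-)$, $R\Gamma(N_{X'}\otimes-)$ has the
form $\kappa(k')\otimes G$ for a functor $G$ with values in $\Perf(k)$. The
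Frobenius is $\tau$ on the first factor, and the comparison maps are the identity
on this factor.

For a functor of this form, $\lambda$ is the composition of $\Tr_G$ with the
morphism $k\to k[1]$ which sends $1$ to $s(k',\tau)$. The point $e'$ is a
null-homotopy of the latter morphism, and so it trivializes $\lambda$, naturally
in $G$. We obtain points of $s(M_z)$ and of the torsors at the rational points of
$Y$ and $Y'$ over $z$, and they are respected by $\theta_{N_X,z}$ and
$\theta_{N_{X'},z}$. On $Y$ and $Y'$ they are the points chosen in the proof of
Theorem \ref{thm-orientation}.
\end{proof}
\end{proposition}

\begin{corollary}\label{cor-resolvable}
Let $f$ be a resolvable birational permutation of a smooth projective variety $X$
over $k$. Then $\pr(f)=\chi(f)$. In particular, $f$ is even if $X$ is
$\OO$-acyclic.
\begin{proof}
Write $f=\pi'\circ\pi^{-1}$ as in the introduction. The automorphism
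$(\pi^*)^{-1}\circ\pi'^*$ of $s(X)$ is the translation by $\chi(f)$, by Theorem
\ref{thm-character}(i). It is the translation by $\pr(f)$, by Proposition
\ref{prop-local}.
\end{proof}
\end{corollary}

\begin{example}\label{example}
The homomorphism $\chi$ is non-trivial in general (cf.\ \cite[\S3.2]{ALNZ}). Let
$C$ be an ordinary elliptic curve over $k$. The $2$-Sylow subgroup of $C(k)$ is
cyclic and non-trivial. Translation by a generator has an odd number of cycles,
all of even length, so it is an odd permutation. Since $\#\PP^{n-1}(k)$ is odd,
the induced automorphism of $C\times\PP^{n-1}$ is odd, too. By Theorem
\ref{thm-character} it is odd on every smooth projective model on which it acts
regularly.

The hypothesis on $q$ cannot be dropped. For $q=2$, the map
$(x,y)\mapsto(x+1,y)$ is a product of three transpositions on
$(\PP^1\times\PP^1)(\F_2)$ and of two transpositions on $\PP^2(\F_2)$. Thus
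Theorems \ref{intro-invariance} and \ref{intro-even} both fail. For odd $q$, the
multiplication by a generator of $\F_q^\times$ is an odd permutation of
$\PP^1(\F_q)$.
\end{example}

\end{document}
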